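\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\m}{\mathfrak m}
\newcommand{\ra}{\longrightarrow}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Minimal Homogeneous Liaison and Gaps in Generator Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13C40, 14M06, 14M10}

\begin{abstract}
Huneke, Migliore, Nagel and Ulrich constructed homogeneously licci
ideals from which links of smallest degree never lead to a complete
intersection. We give a short proof of their main theorem. In place of
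free resolutions it uses a gap in the degrees of the generators, which
minimal links cannot close. The argument removes two of the original
numerical hypotheses. As a consequence, for every $n\geq 10$ there is a
set of $n$ points in $\mathbb P^3$ that is homogeneously licci but not
minimally so. We also recover their examples of finite colength and
their existence result in every height at least three.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a standard graded polynomial ring over an infinite field
$k$. Two proper homogeneous ideals $I$ and $J$ are {\it linked} by a
homogeneous complete intersection $C$ if $C:I=J$ and $C:J=I$. An ideal
is {\it homogeneously licci} if finitely many such links take it to a
complete intersection. When the generators of $C$ have the smallest
degrees available in $I$, we call $C:I$ a {\it minimal link} of $I$.
The ideal $I$ is {\it minimally homogeneously licci} if some sequence
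of minimal links starting at $I$ ends at a complete intersection.

By a theorem of Gaeta, Cohen-Macaulay ideals of height two are
minimally homogeneously licci, and Migliore and Nagel proved the same
for Gorenstein ideals of height three; see \cite{MN}. On the other
hand, the main theorem of Huneke, Migliore, Nagel and Ulrich
\cite[3.2]{HMNU} gives a family of homogeneously licci ideals of height
three that are not minimally homogeneously licci. It includes ideals of
$n$ points in $\mathbb P^3$ for all $n\geq 28$. Their proof writes down
a free resolution of the ideal and obtains one for a minimal link from
a mapping cone. It then decides, for each of the two, which summands
split off and which cannot cancel, and deduces from the surviving
syzygies that no smaller regular sequence exists. Keyton \cite{K}
carried this analysis of resolutions further, to show that a weaker
property introduced by Chong \cite{C} can fail as well.

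In this paper we prove the theorem without following resolutions
through links. If $J$ is linked to $I$ by $C$ and to $K$ by $D$, then
$I/C$ and $K/D$ are the same module up to a shift. The shift is small,
because $K/D$ lives in positive degrees. But if the generator degrees
of $J$ have a gap just below the largest generator degree of $C$, then
lowering that degree forces a large shift. So the degree does not drop,
the two modules are isomorphic, and $K$ inherits the corresponding gap
from $I$.

Section 2 turns this into a criterion that one checks on a single link.
In Section 3 we illustrate the method with a monomial ideal of colength
$10$, and we reprove \cite[2.4]{HMNU} without computer calculations.
Section 4, which does not depend on Section 3, contains the main
theorem. Two hypotheses that served in \cite{HMNU} to prevent
cancellation are no longer needed, and the bound $28$ drops to $10$.
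The value $10$ was announced in \cite{HMNU}, where its proof was
omitted as being more complicated. Here it is the easiest case.

The construction of the ideals is that of \cite{HMNU}, and so is the
plan of finding a property that minimal links reproduce. Our bound on
the shift is a form of their regularity estimate \cite[3.1]{HMNU}.
What is new is the property that we track. No result of \cite{HMNU} is
used. Background on liaison can be found in \cite{Mi}.

\section{A Gap That Minimal Links Cannot Close}

We first fix notation. All ideals are homogeneous, $\m$ is the
homogeneous maximal ideal of $S$, and $I$ is called Cohen-Macaulay if
$S/I$ is. We write $I_t$ for a graded component, and $I_{<t}$,
$I_{\leq t}$ for the ideals generated by the forms in $I$ of the
indicated degrees. The least degree of a nonzero element of a graded
module $M$ is $\indeg M$.

The {\it type} of a complete intersection is the nondecreasing list of
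its generator degrees. If $I$ has height $g$, let $d_i$ be the least
$t$ such that $I_{\leq t}$ has height at least $i$. Every complete
intersection of height $g$ in $I$ has type at least $(d_1,\ldots,d_g)$
in each entry, and general forms in $I$ of these degrees are a regular
sequence. This is the {\it minimal type} of $I$, the one used in
minimal links. Notice that each $d_i$ is the degree of a minimal
generator of $I$.

We use the following basic facts from \cite{PS}. Let $I$ be
Cohen-Macaulay of height three, set $E(I)=\Ext^3_S(S/I,S)$, and let
$C\subseteq I$ be a complete intersection of type $(a,b,c)$. Then
\begin{equation}\label{omega}
(C:I)/C\cong \Hom_S(S/I,S/C)\cong E(I)(-a-b-c).
\end{equation}
In particular, $E(C)$ is cyclic with generator in degree $-a-b-c$. If
$C\neq I$, then $C:I$ is Cohen-Macaulay of height three and is linked
to $I$ by $C$.

\begin{lemma}\label{shift}
Let $J$ be a Cohen-Macaulay ideal of height three containing complete
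intersections $C$ and $D$ of types $(a,b,c)$ and $(a,b,e)$. Set $I=C:J$
and $K=D:J$. Then
$$K/D\cong (I/C)(c-e).$$
If $e=c$, then $I$ and $K$ have the same Hilbert function, and the same
number of minimal generators in each degree $t$ with $b<t<c$.
\end{lemma}

\begin{proof}
For the isomorphism apply \eqref{omega} to $J$ twice. If $e=c$, then
$C$ and $D$ have the same Hilbert function. Neither has a minimal
generator of degree $t$, so the minimal generators of $I$ and $K$ in
this degree are those of $I/C$ and $K/D$.
\end{proof}

\begin{prop}\label{gap}
Let $I$ and $J$ be Cohen-Macaulay ideals of height three, linked by a
complete intersection $C$ of type $(a,b,c)$. Set $p=\indeg I/C$ and
$q=\indeg J/C$, and assume that
\begin{enumerate}
\item $p\geq a$, $q\geq a$, and $a+b\leq p+q<c$;
\item $I_{<b}$ and $J_{<b}$ have height at most one;
\item $I_{<c}$ is generated in degrees at most $c-q$, and $J_{<c}$ in
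degrees at most $c-p$.
\end{enumerate}
Then neither $I$ nor $J$ is minimally homogeneously licci.
\end{prop}

\begin{proof}
Let $D\subseteq J$ be any complete intersection of minimal type and set
$K=D:J$. We show that $D\neq J$, so that $J$ is not a complete
intersection, and that the hypotheses hold for $K,J,D$ in place of
$I,J,C$. Since the hypotheses are symmetric in the two linked ideals,
they then persist along every sequence of minimal links, and the
proposition follows.

By (2) and the inequality $q\geq a$, the type of $D$ is $(a,b,e)$ for
some $e\leq c$. Lemma~\ref{shift} gives
$$0\leq \indeg K/D=p-c+e.$$
Hence $e\geq c-p>q$, and so $\dim_k D_q=\dim_k C_q<\dim_k J_q$. Thus
$D\neq J$. Therefore $K\neq S$ and the displayed inequality is strict,
that is, $e>c-p$. As $e$ is the degree of a minimal generator of $J$,
condition (3) forces $e=c$.

Now $K/D\cong I/C$ has initial degree $p$, and $J/D$ has initial degree
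$q$ because $C$ and $D$ have the same Hilbert function. It remains to
check (2) and (3) for $K$. By (2) the ideal $I$ has a minimal generator
of degree $b$, so $b\leq c-q$ by (3). Lemma~\ref{shift} therefore
transfers (3) from $I$ to $K$.

If $p\geq b$, then $K_{<b}=D_{<b}$ has height at most one. If $p<b$,
then (1) gives $a<b$ and $a<q$. Hence $J_a=C_a$ is spanned by one form
$F$, and $D=(F,G,H)$ with $G,H$ of degrees $b,c$. By (2) we have
$I_{<b}\subseteq(P)$ for a nonconstant form $P$; write $F=PQ$. Then $Q$
annihilates the elements of degree less than $b$ in $I/C$, hence also
those in $K/D$. Thus $K_{<b}\subseteq D:Q=(P,G,H)$, and comparing
degrees we obtain $K_{<b}\subseteq (P)$.
\end{proof}

When $a=b$, condition (2) follows from (1) and the last paragraph of
the proof is not needed. This case suffices for
Corollaries~\ref{points} and~\ref{codim}.

Our ideals will be licci because they are basic double links, a
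construction that goes back to \cite{LR}. We include the standard
argument.

\begin{lemma}\label{bdl}
Let $A$ be a Cohen-Macaulay ideal of height three, let $F,G\in A$ be
forms, and let $L$ be a linear form such that $B=(L,F,G)$ has height
three. Then $I=LA+(F,G)$ is Cohen-Macaulay of height three and is
linked to $A$ in two steps. There are exact sequences
\begin{gather}
0\ra (S/A)(-1)\ra S/I\ra S/B\ra 0,\label{ses}\\
0\ra E(B)\ra E(I)\ra E(A)(1)\ra 0.\label{dual}
\end{gather}
\end{lemma}

\begin{proof}
Since $L$ is regular modulo $(F,G)$, we have $I:L=A$. This gives
\eqref{ses}, which shows that $I$ is Cohen-Macaulay of height three and
dualizes to \eqref{dual}. Choose a form $H\in\m A$ that is regular
modulo $(F,G)$. Then $(F,G,H)\neq A$, and the proper ideal
$(F,G,H):A=(F,G,LH):I$ is linked to both $A$ and $I$.
\end{proof}

\section{Two $\m$-Primary Examples}

In this section $S=k[x,y,z]$, and $h_N$ denotes the Hilbert function of
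$S/N$. If $N$ contains a complete intersection $C$ of type $(a,b,c)$,
then duality in the Gorenstein ring $S/C$ gives (see \cite{DGO})
\begin{equation}\label{hf}
h_{C:N}(t)=h_C(t)-h_N(a+b+c-3-t).
\end{equation}
In particular, the colengths of $N$ and $C:N$ add up to $abc$.

\begin{example}\label{monomial}
The ideal
$$I=(xy,xz,z^2,y^3,x^5)=x(y,z,x^4)+(z^2,y^3)$$
has colength $10$ and is homogeneously licci by Lemma~\ref{bdl}. Let
$C=(xy,z^2,x^5+y^5)$. From $I=C+(xz,y^3)$ we see that $I^2\subseteq C$.
Since $C$ has colength $20$, it follows that $C:I=I$.
Proposition~\ref{gap} applies with $a=b=p=q=2$ and $c=5$, because $I$
has no minimal generator of degree $4$. So $I$ is not minimally
homogeneously licci.
\end{example}

The second example is \cite[2.4]{HMNU}. It does not satisfy the
inequalities of Proposition~\ref{gap}, but it has a gap in degree $5$,
to which Lemma~\ref{shift} applies directly. Most of the proof below
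replaces calculations that were left to a computer in \cite{HMNU}. The
argument with two quadrics near the end is taken from there.

\begin{thm}\label{primary}
The ideal
$$I=(x^2y+y^3-yz^2-z^3,\ xy^2-xz^2,\ x^3z-xyz^2,\ y^2z^2-z^4,\ x^6,\
z^6,\ xz^5)$$
is $\m$-primary with $h_I=(1,3,6,8,7,6,2)$, and its minimal free
resolution is
\begin{multline*}
0\ra S(-8)\oplus S(-9)^2\ra S(-5)^3\oplus S(-7)^5\oplus S(-8)\\
\ra S(-3)^2\oplus S(-4)^2\oplus S(-6)^3.
\end{multline*}
It is homogeneously licci, but not minimally homogeneously licci.
\end{thm}

\begin{proof}
We start by linking $I$ to a complete intersection. Set $u=y^2-z^2$,
$v=x^2-yz$ and $f=yv+(y+z)u$. The first four generators of $I$ are
$f,xu,xzv,z^2u$. Since $f=x^2y+yu-z^3$, we have $z^5\equiv x^2yz^2$
modulo $(f,z^2u)$. Hence $B=(x,f,z^2u)$ has height three and
$$I=xA+(f,z^2u),\quad\text{where } A=(u,\,yv,\,zv,\,x^5,\,z^5,\,xyz^3).$$
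Consider the complete intersection $D=(u,yv,x^5)$ and the ideal
$$M=D+(z^2,xz)=(y^2,z^2,xz,x^2y,x^5),$$
of colengths $30$ and $9$. In $S/D$ we have $y^2=z^2$ and $z^3=x^2y$,
and therefore
\begin{gather*}
z^2v=y^2v=0,\qquad xz^6=x^5y^2=0,\\
x^2yz^4=z^7=x^6y=0,\qquad xyz^5=x^5yz=0.
\end{gather*}
So $A$ lies in $D:M$, which has colength $21$. The lexicographic
initial ideal of $A$ contains $(y^2,x^2y,x^2z,x^5,z^5,xyz^3)$, which
has Hilbert function $(1,3,5,5,5,2)$ and hence also colength $21$. Thus
$A=D:M$ and $h_A=(1,3,5,5,5,2)$. Finally,
$$M=xM'+(y^2,z^2),\quad\text{where } M'=x(y,z,x^3)+(y^2,z).$$
Three applications of Lemma~\ref{bdl} show that $I$ is homogeneously
licci. Since $h_B=(1,2,3,3,2,1)$, the sequence \eqref{ses} gives the
stated $h_I$.

We turn to the resolution. By $h_I$, both cubics and both quartics are
minimal generators. They lie in $(u,v)$, and $S/(u,v)$ is free over
$k[z]$ with basis $1,x,y,xy$. There the three sextics become the
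linearly independent elements $yz^5,z^6,xz^5$, so they are minimal
generators too. Next, $E(A)\cong(M/D)(10)$ is generated by two elements
of degree $-8$. By \eqref{dual}, $E(I)$ is generated by elements of
degrees $-8,-9,-9$. All three are needed if the socle of $S/I$, which
contains the two-dimensional space $(S/I)_6$, is nonzero in degree $5$.
Now $I$ contains $xzv$, $yz^2v=z^2f-(y+z)z^2u$ and
$z^4v=y^2z^2v-z^2uv$, so $\m z^3v\subseteq I$. The initial ideal of $B$
contains $(x,y^3,y^2z^2,z^5)$, and equals it since both have colength
$12$. As $z^3v\equiv-yz^4$ modulo $x$, we get $z^3v\notin B$, and so
$z^3v\notin I$. This determines the two outer modules of the
resolution, and $h_I$ then determines the middle one.

It remains to study minimal links. As $f$ and $xu$ are coprime, $I$
contains a complete intersection $C$ of type $(3,3,6)$. Let $J=C:I$.
Then $h_J=(1,3,6,6,3,2)$ by \eqref{hf}, and $J/C\cong E(I)(-12)$ is
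generated in degrees $3$ and $4$. So the pair $I,J$ has the following
property $(\ast)$: the two ideals are linked by a complete intersection
of type $(3,3,6)$, their Hilbert functions are $h_I$ and $h_J$, and
neither has a minimal generator of degree $5$.

Let $N$ belong to a pair with property $(\ast)$, and suppose that $N$
contains a complete intersection $C'$ of type $(3,3,4)$. By \eqref{hf},
$h_{C':N}$ is $(1,1,0,1)$ or $(1,3,4,5,2)$. The first is not the
Hilbert function of any quotient of $S$. In the second case $C':N$ has
two independent quadrics but only five independent cubics. The quadrics
then have a linear relation, hence a common linear factor, and their
multiples span all five cubics. This is impossible, because $C'$
contains two coprime cubics.

Since $N$ has no minimal generator of degree $5$, its minimal type must
be $(3,3,6)$. Its colength is less than $54$, so it is not a complete
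intersection. By Lemma~\ref{shift}, $N$ and any minimal link of $N$
again form a pair with property $(\ast)$. Hence $I$ is not minimally
homogeneously licci.
\end{proof}

\section{Licci Subschemes of $\mathbb P^d$}

We now prove the main theorem. It is \cite[3.2]{HMNU} without the
assumptions $a_1\neq 2$ and $a_1+3\leq a_2$.

\begin{thm}\label{main}
Let $S=k[x_0,\ldots,x_d]$ with $d\geq 2$, and let
$1\leq a_1<a_2<a_3<a_4$ be integers with
$$a_2+a_3\leq\min\{2,a_1\}+a_4.$$
Let $L_1,L_2$ be linear forms and let $F_i$ be forms of degree $a_i$.
Assume that $A=(L_1,F_1,F_4)$ and $B=(L_2,F_2,F_3)$ have height three,
that $F_2,F_3\in A$, and that $L_1$ does not divide $F_2$. Then
$I=L_2A+(F_2,F_3)$ is homogeneously licci, but not minimally
homogeneously licci.
\end{thm}

\begin{proof}
By Lemma~\ref{bdl}, $I$ is Cohen-Macaulay of height three and
homogeneously licci. It is generated in degrees at most $a_4+1$, and
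$L_1L_2,F_2$ are coprime. So $I$ contains a complete intersection
$C=(L_1L_2,F_2,H)$ of type $(a,b,c)=(2,a_2,a_4+1)$. We apply
Proposition~\ref{gap} to $I$ and $J=C:I$.

For degree reasons $F_2,F_3\in(L_1,F_1)$. Write $F_2\equiv F_1G$ modulo
$L_1$, with $G$ a form of degree $a_2-a_1$. The forms $F_1$ and $G$
have degree less than $a_2$ and are not divisible by $L_1$, so neither
lies in $(L_1,F_2,H)=C:L_2$. Modulo $(L_1,F_1)$, the form $H$ is a
scalar multiple of $L_2F_4$, and the scalar is nonzero because $C$ has
height three. Hence $I\subseteq(L_1,F_1,H)$, and $L_2G$ multiplies the
latter ideal into $C$. We conclude that
$$L_2F_1\in I\setminus C\qquad\text{and}\qquad L_2G\in J\setminus C.$$
By \eqref{omega} and \eqref{dual}, $J/C$ is generated by one element of
degree $a_2-a_1+1=\deg L_2G$ and one of degree $r=a_4-a_3+2\geq a_2$.
Therefore
$$p=a_1+1,\qquad q=a_2-a_1+1,\qquad J_{<b}\subseteq(L_1L_2,L_2G).$$

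Condition (1) holds since $p,q\geq2$ and $p+q=2+a_2<a_4+1$. Condition
(2) holds since $I_{<b}$ and $J_{<b}$ lie in $(L_2)$. As for (3), the
ideals $I_{<c}$ and $J_{<c}$ are generated in degrees at most $a_3$ and
$r$, respectively, and
$$a_3\leq a_1+a_4-a_2=c-q,\qquad r\leq a_4-a_1=c-p.$$
Thus $I$ is not minimally homogeneously licci.
\end{proof}

\begin{cor}\label{points}
For all $n\geq10$ and $d\geq3$, some reduced union of $n$ linear
subspaces of codimension three in $\mathbb P^d_k$ is homogeneously
licci, but not minimally homogeneously licci. For $d=3$ this is a set
of $n$ $k$-rational points.
\end{cor}

\begin{proof}
Let $w,x,y,z$ be four of the variables, and let
$\lambda_1,\ldots,\lambda_{n-6}$ be distinct nonzero elements of $k$.
Theorem~\ref{main} applies with $(a_1,a_2,a_3,a_4)=(1,2,3,n-6)$,
$L_1=y$, $L_2=x$, $F_1=z$, and
$$F_2=z(z-\lambda_1w),\quad F_3=y(y-\lambda_1w)(y-\lambda_2w),\quad
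F_4=\prod_{i=1}^{n-6}(x-\lambda_iw).$$
Since $x$ is regular modulo $A$ and $F_2,F_3\in A$, we have
$I=A\cap B$. Here $B$ is the ideal of six linear subspaces contained in
the hyperplane $x=0$, and $A$ is the ideal of $n-6$ linear subspaces
not contained in it.
\end{proof}

To pass to higher codimension, as in \cite[3.5]{HMNU}, a linear
embedding is enough.

\begin{cor}\label{codim}
For all $n\geq10$ and $d\geq g\geq3$, some reduced union of $n$ linear
subspaces of codimension $g$ in $\mathbb P^d_k$ is homogeneously licci,
but not minimally homogeneously licci.
\end{cor}

\begin{proof}
Let $I\subset S$ be the ideal given by Corollary~\ref{points} in
$\mathbb P^{d-g+3}_k$. For an ideal $N$ of $S$, let $N'$ be the ideal
of $S[t_1,\ldots,t_{g-3}]$ generated by $N$ and the new variables.
Since $C':N'=(C:N)'$, the ideal $I'$ is homogeneously licci. The
minimal type of $N'$ is that of $N$ preceded by $g-3$ ones, and a
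complete intersection of this type in $N'$ contains every linear form
of $N'$. So it equals $C'$ for some $C$ of minimal type in $N$. A
sequence of minimal links from $I'$ to a complete intersection would
therefore come from one for $I$, and there is none.
\end{proof}

\begin{remark}
For $g>3$ these subschemes lie in a hyperplane. The hypersurface
sections used in \cite[3.4]{HMNU}, which we have not needed, also give
nondegenerate examples.
\end{remark}

\end{document}
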